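\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{^\circ}

\begin{document}
\title{On the gap probability at the edges of the deformed Gaussian Unitary Ensemble:\\
relative asymptotics and uniform bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Mathematics Subject Classification.} Primary 60B20; Secondary 60F10, 35Q15}

\begin{abstract}
Let $H_n$ be the sum of a non-random hermitian matrix and a GUE matrix. T.~Shcherbina proved that the
probability of a gap which enters the spectrum of $H_n$ to a depth $O(n^{-2/3})$ has the Tracy--Widom limit.
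We find this probability with relative error $o(1)$, uniformly up to a depth of order one, at interior edges
as well as at the outer ones. At the rightmost edge we need no hypothesis at all. We determine the distribution
function of the largest eigenvalue up to absolute constant factors, for every $n$, every deformation and every
argument below the edge, and we give its expansion with a remainder of the optimal order.
\end{abstract}

\section{Introduction}
The subject of this paper is the deformed Gaussian Unitary Ensemble
\[
H_n=H_n^{(0)}+n^{-1/2}W_n ,
\]
where $H_n^{(0)}$ is a non-random hermitian $n\times n$ matrix with eigenvalues $h_1,\dots,h_n$, and $W_n$
has density proportional to $\exp\{-\tr W_n^2/2\}$. We write $N_n^{(0)}=n^{-1}\sum_j\delta_{h_j}$, and we
let $E_n(\Delta)$ be the probability that $H_n$ has no eigenvalues in $\Delta$.

Suppose that $N_n^{(0)}$ tends weakly to a compactly supported measure $N^{(0)}$. By \cite{Pa}, the eigenvalue
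distribution of $H_n$ then has a limit $N$, and the Stieltjes transforms of $N$ and $N^{(0)}$ satisfy
$f(z)=f^{(0)}(z+f(z))$. Put $z(\lambda)=\lambda+f(\lambda+i0)$. Let $\lambda_0$ be a right hand edge of $\supp N$,
let $z_0=z(\lambda_0)$, and fix $b>\lambda_0$ with $(\lambda_0,b]\cap\supp N=\emptyset$. The edge may be
interior, that is, there may be spectrum to the right of $b$. The hypotheses of \cite[Theorem 1]{Sh} are:

(i) for some $\alpha>0$ the Stieltjes transform of $N_n^{(0)}$ equals $f^{(0)}+O(n^{-2/3-\alpha})$, uniformly on compact
sets disjoint from $\supp N^{(0)}$;

(ii) $z_0\notin\supp N^{(0)}$;

(iii) $\max_j\mathrm{dist}(h_j,\supp N^{(0)})\to0$.

\noindent Under them $\gamma^{-2}:=\int(z_0-h)^{-3}N^{(0)}(dh)>0$, and part (2) of that theorem gives
\begin{equation}\label{Sh}
\lim_{n\to\infty}E_n\big([\lambda_0-\xi(\gamma n)^{-2/3},\,b]\big)=F_2(-\xi)
\end{equation}
for every fixed $\xi$, where $F_2$ is the Tracy--Widom distribution function. We recall from \cite{DIK,BBD} that
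\begin{equation}\label{TW}
F_2(-\xi)=2^{1/24}e^{\zeta'(-1)}\xi^{-1/8}e^{-\xi^3/12}(1+o(1)),\quad \xi\to+\infty .
\end{equation}

Edge universality has since been extended in many ways. Capitaine and P\'ech\'e \cite{CP} dispensed with (i) by
centering at an $n$-dependent edge, Neuschel and Venker \cite{NV} dropped the convergence of $N_n^{(0)}$, and
other ensembles and dynamical versions were treated in \cite{LS,LY,HXX}. These are results with a small
\emph{additive} error, so by (\ref{TW}) they lose their meaning as soon as $\xi$ grows moderately fast.
For the largest eigenvalue with an i.i.d.\ diagonal $H_n^{(0)}$, Wang and Yang \cite{WY} recently obtained
logarithmic asymptotics in the window $\xi^3=o(\log n)$. Deviations of order one \emph{away from} the spectrum are
studied in \cite{McK,BG}. Deviations \emph{into} the spectrum have speed $n^2$, and at the logarithmic level they
are governed by the variational principle of \cite{GZ}. For $H_n^{(0)}=0$ their rate was found in \cite{DM} and their
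precise asymptotics in \cite{BEMN,DS}.

We extend (\ref{Sh}) to $\xi$ of order up to $n^{2/3}$, with a small \emph{relative} error.
Let $z_{0,n}\in\R\setminus\{h_j\}$ be a point such that the numbers $m_k=\int(z_{0,n}-h)^{-k}N_n^{(0)}(dh)$
satisfy $m_2=1$ and $m_3>0$, and put $\lambda_{0,n}=z_{0,n}+m_1$. Under (i)--(iii) there is exactly one such
point near $z_0$ for large $n$, and (see \cite[Section 2]{Sh})
\begin{equation}\label{edge}
z_{0,n}\to z_0,\qquad m_3\to\gamma^{-2},\qquad \lambda_{0,n}-\lambda_0=o(n^{-2/3}).
\end{equation}
For $\lambda<\lambda_{0,n}$ consider the following system for $u_n\in\R$ and $v_n>0$:
\begin{equation}\label{sys}
\lambda=u_n+\int\frac{N_n^{(0)}(dh)}{r(h)},\qquad
\frac{v_n^2}{2}=\int\Big(1-\frac{u_n-h}{r(h)}\Big)N_n^{(0)}(dh),
\end{equation}
where $r(h)=\mathrm{sign}(z_{0,n}-h)\sqrt{(u_n-h)^2+v_n^2}$. Its solution defines a rate function and an
effective large parameter:
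\begin{equation}\label{Ik}
I_n(\lambda)=\frac14\int_\lambda^{\lambda_{0,n}}(t-\lambda)v_n^2(t)\,dt,\qquad
\kappa=\frac{nv_n^2}{4}\bigg|1-\int\frac{N_n^{(0)}(dh)}{r(h)(u_n+iv_n-h)}\bigg| .
\end{equation}

Our results are as follows.

\begin{theorem}\label{t1}
Let $\lambda_0$ be any right hand edge, interior or not, at which (i)--(iii) hold, and let $b$ be as above.
There is $\delta>0$ such that for large $n$ and $\lambda_0-\delta\le\lambda<\lambda_{0,n}$ the system (\ref{sys})
has a unique solution near $(z_0,0)$, and uniformly in these $\lambda$
\begin{equation}\label{main}
E_n([\lambda,b])=(1+o(1))\,F_2\big(-(2\kappa^2)^{1/3}\big)\exp\{\kappa^2/6-n^2I_n(\lambda)\}.
\end{equation}
In particular, if $n^{2/3}(\lambda_0-\lambda)\to\infty$, then
$E_n([\lambda,b])=(1+o(1))\,e^{\zeta'(-1)}\kappa^{-1/12}e^{-n^2I_n(\lambda)}$.
\end{theorem}

\textit{Remarks}

1. Put $\beta_n=9m_4^2-8m_3m_5$. We show in Section 2 that, uniformly in $0<\xi\le cn^{2/3}$,
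\begin{equation}\label{cramer}
\log\frac{E_n([\lambda_{0,n}-\xi m_3^{1/3}n^{-2/3},b])}{F_2(-\xi)}
=\frac{\beta_n}{128\,m_3^{8/3}}\,\frac{\xi^4}{n^{2/3}}+O\Big(\frac{\xi^5}{n^{4/3}}\Big)+o(1).
\end{equation}
So the Tracy--Widom approximation has relative error $o(1)$ for $\xi=o(n^{1/6})$. This range is exact
unless $\beta_n\to0$.

2. Condition (i) is used only to quote (\ref{Sh}) and (\ref{edge}). Left hand edges are covered by changing
$H_n$ to $-H_n$.

3. The number $\delta$ depends on $N^{(0)}$ and $b$. At an interior edge we claim nothing for deeper gaps,
for which one expects eigenvalues to cross to the other side of the gap.

\medskip
At the rightmost edge all the restrictions can be removed.

\begin{theorem}\label{t2}
Let $n\ge1$ and $H_n^{(0)}$ be arbitrary, and let $z_{0,n}$ be the unique solution of $m_2=1$ to the right of
all $h_j$. For every $\lambda<\lambda_{0,n}$ the system (\ref{sys}) has a unique solution. With
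$F=E_n([\lambda,\infty))$ and absolute constants $c,C>0$ we have:

(1)\quad $c(1+\kappa)^{-1/12}\le F\,e^{n^2I_n(\lambda)}\le\min\{1,\,C(1+\kappa)^{-1/12}\}$;

(2)\quad $\big|\log F+n^2I_n(\lambda)+\frac1{12}\log\kappa-\zeta'(-1)\big|\le C\kappa^{-2}$, and the exponent
$2$ cannot be increased;

(3)\quad $n^2I_n(\lambda)=\frac12\sum_{j,k=1}^n\Lambda(\omega_j,\omega_k)$, where $\omega_j=(r(h_j)+h_j-u_n)/v_n$ and
\[
\Lambda(\omega,\omega')=\log(1+t)-t+\frac{t^2}2+\frac{t^3(1-t/2)}{(1+\omega^2)(1+\omega'^2)},\qquad t=\omega\omega'.
\]
\end{theorem}

\textit{Remarks}

1. Outliers, irregular edges and unbounded $H_n^{(0)}$ are all allowed. As the constants are absolute, the theorem
also applies conditionally on a random $H_n^{(0)}$ independent of $W_n$.

2. For $H_n^{(0)}=0$ and $\lambda=0$ one finds $\omega_j^2=2$ and $\kappa=4n/3^{3/2}$. Then (2) reads
$\log F=-\frac{n^2}2\log3-\frac1{12}\log n+\frac18\log3-\frac16\log2+\zeta'(-1)+O(n^{-2})$, in agreement with
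\cite{BEMN,DS}.

\medskip
Theorem \ref{t1} is proved in Section 2, the auxiliary statements in Section 3, and Theorem~\ref{t2} in Section 4.
We apply the Deift--Zhou steepest descent method \cite{DZ,DKMVZ} to a Riemann--Hilbert problem whose size does not
depend on the number of distinct $h_j$. The use of such problems for kernels given by double contour integrals goes
back to \cite{BC}. Section 4 adds a loop equation, which yields the logarithmic term in the manner of \cite{ACKM},
and a maximum principle for differential equations of Muirhead's type \cite{Mu}.

The letters $c,C,L$ stand for positive constants, which may change from line to line. In Section 4 they are absolute.

\section{The proof of Theorem \ref{t1}}
The objects introduced first will serve both theorems. Put
\[
s=\sqrt n\lambda,\quad a_j=\sqrt n(h_j-\lambda),\quad B=\sqrt n(b-\lambda),\quad
u=\sqrt n(u_n-\lambda),\quad v=\sqrt nv_n,\quad I=n^2I_n .
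\]
Thus $E_n=E_n([\lambda,b])$ is the probability that $\mathrm{diag}(a_j)+W_n$ has no eigenvalues in $[0,B]$.
The derivative $\partial_s$ is taken with $h_j$ and $b$ fixed. Our estimates do not depend on the distances between
the $a_j$, so by continuity we may take them distinct.

Let $r_j=\sqrt n\,r(h_j)$, and define $\phi_j\in(-\pi,\pi)$ by $u+iv-a_j=r_je^{i\phi_j}$. We call $a_j$ a left
source if $r_j>0$, and a right source otherwise. The system (\ref{sys}) becomes
\begin{equation}\label{sys2}
\sum_j\sin\phi_j=-uv,\qquad\sum_j(1-\cos\phi_j)=v^2/2 .
\end{equation}
We use two complex variables related by $z=u+vx$, and a prime denotes $d/dx$. The point $z=a_j$ corresponds to
$x_j=-\cot\phi_j$. Three polygonal lines issue from $x=i$:
\begin{itemize}
\item[$\Sigma_1$:] a segment of length 2 in the direction $157.5\dg$, followed by a ray in the direction $144\dg$;
\item[$\Sigma_2$:] a ray in the direction $60\dg$;
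\item[$\Sigma_3$:] the segment to $(1+i)/2$, followed by a ray in the direction $5\dg$.
\end{itemize}
Everything is extended to the lower half-plane by complex conjugation. Let $\Omega_-$ be the region between $\Sigma_1$ and
$\Sigma_2$, let $\Omega_+$ be that between $\Sigma_2$ and $\Sigma_3$, and let $\Omega_0\ni0$ be the remaining one.

Let $\rho=\sqrt{1+x^2}$ be positive on $\R$, with cuts on $\Sigma_2\cup\overline\Sigma_2$, and let $\omega=x+\rho$.
Then $x=(\omega-1/\omega)/2$, and the boundary values of $\omega$ on the cuts are related by $\omega\mapsto-1/\omega$.
At infinity $\omega\to0$ to the left of the cuts and $\omega\to\infty$ to the right of them.
With $\omega_j=\tan(\phi_j/2)$, we have $\omega(x_j)=\omega_j$ for left sources and $\omega(x_j)=-1/\omega_j$ for
right ones. Define
\begin{gather*}
\theta=\frac{z^2}2+\sum_k\log(z-a_k),\qquad e^\ell=e^{u^2/2-v^2/4}\prod_k\frac v{2\omega_k},\\
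g=g(\omega)=\sum_k\Big[\log(1+\omega\omega_k)-\frac\omega2\sin\phi_k+\frac{\omega^2}4(1-\cos\phi_k)\Big],\qquad
\Phi=\theta-2g-\ell,\\
Q=\sum_kQ_{\phi_k}=v^2-\sum_k\frac{\sin\phi_k}{x-x_k},\qquad
Q_\phi(x)=2(1-\cos\phi)-\frac{\sin^2\phi}{x\sin\phi+\cos\phi}.
\end{gather*}
Only the exponentials and derivatives of the logarithms will matter. Note that $\kappa=|Q(i)|/4$.

\begin{proposition}\label{p1}
We have
\begin{gather}
e^{g(\omega)+g(-1/\omega)}=e^{\theta-\ell},\qquad \Phi'=-\rho Q,\qquad
g'=2\omega^2\sum_k\frac{\omega_k^3}{(1+\omega_k^2)(1+\omega\omega_k)},\label{g1}\\
g=\frac{\partial_sI}{z}+O(z^{-2}),\ \ z\to-\infty,\qquad\quad
\partial_s\log\kappa=\frac{3v}2\,\Re\Big(\frac{Q'(i)}{Q(i)^2}-\frac i{Q(i)}\Big).\label{g2}
\end{gather}
\end{proposition}
In particular $e^\Phi=1$ at $x=i$, and we choose the branch with $\Phi(i)=0$.

\begin{lemma}\label{l1}
In the setting of Theorem \ref{t1}, for large $n$ and small $\epsilon=\lambda_{0,n}-\lambda>0$ the system (\ref{sys}) has a unique
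solution near $(z_0,0)$. It satisfies $u_n=z_{0,n}+O(\epsilon)$ and
\[
v_n^2=\frac{2\epsilon}{m_3}-\frac{3\beta_n\epsilon^2}{8m_3^4}+O(\epsilon^3),\qquad
Q(x)=nm_3v_n^3\,x\,(1+O(v_n|x|))\ \text{ for }\ \tfrac12\le|x|\le c/v_n .
\]
\end{lemma}

\begin{lemma}\label{l2}
Suppose that $|Q|\ge c\kappa$ and $0\le\arg Q\le\arg x+1\dg$ on initial parts of the lines $\Sigma_k$. Then on
these parts $|\Phi|\ge c'\kappa|x-i|^{3/2}$. Moreover, $|\arg\Phi|\le85\dg$ on $\Sigma_1$, and $|\arg(-\Phi)|\le85\dg$
on $\Sigma_3$ and on the left side of $\Sigma_2$.
\end{lemma}

We now express $\partial_s\log E_n$ through a Riemann--Hilbert problem. The joint density of the eigenvalues
\cite{BH,Jo} and the Andr\'eief identity give
\begin{equation}\label{det}
E_n=\mathrm{const}\cdot\frac{e^{-\sum a_j^2/2}\det\mathsf M}{\prod_{j<k}(a_k-a_j)},\qquad
\mathsf M_{jl}=\int_{\R\setminus[0,B]}t^le^{ta_j-t^2/2}dt,\quad 0\le l<n .
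\end{equation}
Since $E_n>0$, there is a unique polynomial $p$ of degree less than $n$ such that
$\int_{\R\setminus[0,B]}p(t)e^{ta_j-t^2/2}dt=-1$ for all $j$. Moving the left endpoint of the gap changes only the column
$l=0$ of $\mathsf M$ to first order, and the derivative of this column is $(1,\dots,1)^T$. Hence
\begin{equation}\label{dsE}
\partial_s\log E_n=-p(0).
\end{equation}
With $d\nu_z=p(t)e^{tz-t^2/2}dt$, introduce the entire functions
\begin{gather*}
y_+=1+\int_{-\infty}^0d\nu_z,\qquad y_-=1-\int_0^\infty d\nu_z,\qquad y_0=y_+-y_-,\\
k_+=e^{-Bz}\int_{-\infty}^Bd\nu_z,\qquad k_-=-e^{-Bz}\int_B^\infty d\nu_z .
\end{gather*}
Here $y_0$ is $e^{z^2/2}$ times a polynomial of degree less than $n$. The functions $y_\pm-1$ and $k_\pm$ are
$O(1/z)$ in any half-plane $\pm\Re z\ge\mathrm{const}$. By the choice of $p$,
\begin{equation}\label{zero}
y_+-e^{Bz}k_-=y_0+y_+-e^{Bz}k_+\quad\text{vanishes at every }a_j .
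\end{equation}
Put
\begin{equation}\label{Y}
Y=e^{-g}(\psi_1e^{-\Phi},\psi_2),\qquad
(\psi_1,\psi_2)=\begin{cases}(y_0,y_-)&\text{in }\Omega_-,\\ (y_+,y_-)&\text{in }\Omega_0,\\ (y_+,-y_0)&\text{in }\Omega_+.\end{cases}
\end{equation}
By (\ref{g1}), the boundary values of $Y$ from the three regions satisfy, on $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$ respectively,
\begin{equation}\label{jump}
Y_{\Omega_0}=Y_{\Omega_-}\begin{pmatrix}1&0\\e^{-\Phi}&1\end{pmatrix},\quad
Y_{\Omega_+}=Y_{\Omega_-}\begin{pmatrix}e^{\Phi}&-1\\1&0\end{pmatrix},\quad
Y_{\Omega_0}=Y_{\Omega_+}\begin{pmatrix}1&e^{\Phi}\\0&1\end{pmatrix},
\end{equation}
where $\Phi$ on $\Sigma_2$ is taken from the left. The constant part of these jumps is removed by
\[
P_\infty=\frac1{\sqrt{1+\omega^2}}\begin{pmatrix}1&-\omega\\ \omega&1\end{pmatrix}
=\exp\Big\{\Big(\frac\pi4+\frac12\arctan x\Big)J\Big\},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
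\]
whose only jump is $J$ on the cuts. Near $x=i$ we use

\begin{lemma}\label{l3}
Let $\kappa$ be large. Suppose that in the disc $|x-i|\le1/4$ the function $Q$ is analytic, $|Q|\le C\kappa$, and Lemma \ref{l2}
applies. Then in a disc $|x-i|\le c$ there is a matrix $P$ with the jumps (\ref{jump}), such that $P$ and $P^{-1}$ have no other
singularities and, on the boundary of the disc,
\[
PP_\infty^{-1}=1+\Xi+O(\kappa^{-2}),\qquad \Xi=O(\kappa^{-1}).
\]
The matrix $\Xi$ is symmetric and meromorphic in the disc. Its only pole is at $i$, and
\[
\Res_{x=i}\Xi_{22}=\frac1{16}\Big(\frac{Q'(i)}{Q(i)^2}-\frac i{Q(i)}\Big).
\]
\end{lemma}

In the setting of Theorem \ref{t1} the lines $\Sigma_k$ are suitable only near the edge, and they have to be continued
differently. We describe the continuation in the unscaled variable $w=\lambda+z/\sqrt n$. Let
\[
S(w,\lambda)=\Re(w^2/2-\lambda w)+\int\log|w-h|\,N^{(0)}(dh).
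\]
Fix $b'>b$ in the same gap of $\supp N$. For small $\varepsilon>0$, let $w_1,w_2,w_3$ be the points at distance
$\varepsilon$ from $z_0$ in the directions $144\dg,60\dg,5\dg$. Let $L_0$ and $L_3$ be the vertical segments from $w_1$
and $w_3$ to $\R$, and let $L_2$ and $L_4$ be the vertical rays going up from $w_2$ and $z(b)$.

\begin{lemma}\label{l4}
For small $\varepsilon$ there are a number $c_b$ and polygonal lines $L_1$, $L_5$ with the following properties. The line $L_1$ runs in
$\{\Re w\le\Re w_1,\ \Im w>0\}$ from $w_1$ to a real point to the left of $\supp N^{(0)}$. The line $L_5$ runs in
$\{\Re w\ge z(b'),\ \Im w>0\}$ from $z(b')$ to a real point to the right of $\supp N^{(0)}$. The segment
$[\Re w_1,z(b')]$ does not meet $\supp N^{(0)}$, and
\begin{align*}
S(w,\lambda_0)&>S(z_0,\lambda_0)\ \text{ on }L_1\cup L_3\cup L_5,& S(w,\lambda_0)&<S(z_0,\lambda_0)\ \text{ on }L_2,\\
S(w,b)&>c_b\ \text{ on }L_0\cup L_1\cup L_5,& S(w,b)&<c_b\ \text{ on }L_4 .
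\end{align*}
\end{lemma}

Fix a small $\varepsilon$, and then choose $\delta$ much smaller. By Lemma \ref{l1}, Lemma \ref{l2} applies to the parts of $\Sigma_k$ with
$|w-z_0|\le\varepsilon$. These parts end at distance $O(\sqrt\delta)$ from $w_k$. We join them to $w_k$ and continue them by $L_k$,
$k=1,2,3$, keeping the notation $\Sigma_k,\Omega_0,\Omega_\pm$ and the definition (\ref{Y}).
By (iii), for large $n$ all left sources lie inside the loop formed by $L_0\cup L_1$ and its mirror image. All right
sources lie inside the loop formed by $L_5$ and its mirror image.

The factor $e^{-g-\Phi}$ in (\ref{Y}) has poles exactly at the left sources, and $e^{-g}$ has poles exactly at the right sources.
We remove them with the help of (\ref{zero}). Inside the left loop we replace $\psi_1$ by $y_+-e^{Bz}k_-$, and inside the right
loop we replace $\psi_2$ by $-(y_0+y_+-e^{Bz}k_+)$. We also append to $Y$ the third component
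\[
Y_3=e^{\ell-c_*}k_\pm\quad\text{to the right (left) of the vertical line containing }L_4 .
\]
The real constant $c_*$ is chosen so that $\theta_b=\theta-Bz-c_*$ satisfies $n^{-1}\Re\theta_b=S(w,b)-c_b+o(1)$.
The new row vector $Y$ has no poles. Writing $\tilde g=g(-1/\omega)$, its additional jumps are:
\begin{itemize}
\item on entering the left loop, $Y_1$ changes by $-Y_3e^{-\theta_b+g}$;
\item on crossing $L_4$ from left to right, $Y_3$ changes by $-Y_2e^{\theta_b-\tilde g}$;
\item on entering the right loop, $Y_2$ changes by $-Y_1e^{\Phi}+Y_3e^{-\theta_b+\tilde g}$.
\end{itemize}
All $\omega_k$ are $O(\sqrt\delta)$. Hence on the lines $L_k$ and the joining segments we have $g=O(n\delta^{3/2})$ to the left of the
cuts and $\tilde g=O(n\delta^{3/2})$ to the right of them. There $\Re\Phi$ equals $\Re(\theta-\ell)-2\Re g$ and
$-\Re(\theta-\ell)+2\Re\tilde g$ respectively. Also $\Re\ell=\Re\theta|_{x=i}+O(n\delta^{3/2})$, and so
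\[
n^{-1}\Re(\theta-\ell)=S(w,\lambda_0)-S(z_0,\lambda_0)+O(\sqrt\delta)+o(1).
\]
By Lemma \ref{l4}, all the exponentials in the jumps on these lines are $O(e^{-cn})$, with Gaussian decay along the two rays.

Let $R=Y\,\mathrm{diag}(P^{-1},1)$ in the discs around $\pm i$, and $R=Y\,\mathrm{diag}(P_\infty^{-1},1)$ outside them. Then
$R=(0,1,0)+O(1/x)$ at infinity. The jump of $R$ is $\mathrm{diag}(1+\Xi,1)+O(\kappa^{-2})$ on the circles. Elsewhere it differs
from $1$ by $O(e^{-c\kappa})$ in $L^1\cap L^\infty$, since $\kappa\le Cn$. The contour consists of a bounded number of
segments, rays and circles, so its Cauchy operators are uniformly bounded in $L^2$. The standard theory of problems with
jumps close to the identity (see \cite[Section 7]{DKMVZ}) therefore applies for $\kappa\ge L$. It gives
\[
R_2=1+\frac{R^{(1)}}x+O(x^{-2}),\quad x\to-\infty,\qquad R^{(1)}=2\Re\Res_{x=i}\Xi_{22}+O(\kappa^{-2}).
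\]
On the other hand, $y_-e^{-g}=(R_2-\omega R_1)(1+\omega^2)^{-1/2}$ and $y_-=1+p(0)/z+O(z^{-2})$ as $z\to-\infty$.
In view of (\ref{g2}), the coefficients of $1/z$ give $p(0)-\partial_sI=vR^{(1)}$. Combining this with (\ref{dsE}), Lemma \ref{l3}
and (\ref{g2}), we obtain
\[
\partial_s\Big(\log E_n+I+\frac1{12}\log\kappa\Big)=O(v\kappa^{-2}),\qquad\kappa\ge L .
\]
By Lemma \ref{l1} and (\ref{g2}), $\partial_s\kappa=-\frac34v(1+O(v_n))$. Consequently, for every large $L$, the function
$\log E_n+I+\frac1{12}\log\kappa$ varies by at most $C/L$ over the range $\kappa\ge L$.

Put $\xi=n^{2/3}m_3^{-1/3}(\lambda_{0,n}-\lambda)$. Lemma \ref{l1} and (\ref{Ik}) yield
\begin{equation}\label{exp}
2\kappa^2=\xi^3\big(1+O(\xi^{1/2}n^{-1/3})\big),\qquad
I=\frac{\xi^3}{12}-\frac{\beta_n}{128\,m_3^{8/3}}\frac{\xi^4}{n^{2/3}}+O\Big(\frac{\xi^5}{n^{4/3}}\Big).
\end{equation}
By monotonicity, the convergence (\ref{Sh}) is uniform for bounded $\xi$. Together with (\ref{edge}) and (\ref{exp}), it gives
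(\ref{main}) in the range $\kappa\le L$. By (\ref{TW}),
\[
\log F_2\big(-(2\kappa^2)^{1/3}\big)+\kappa^2/6+\tfrac1{12}\log\kappa\to\zeta'(-1),\qquad\kappa\to\infty .
\]
Hence the logarithm of the ratio of the two sides of (\ref{main}) varies over $\kappa\ge L$ by an amount which tends to zero
as $L\to\infty$, uniformly in large $n$. Letting $n\to\infty$ and then $L\to\infty$, we get Theorem \ref{t1}.

It remains to check (\ref{cramer}). Replacing $(2\kappa^2)^{1/3}$ by $\xi$ in the function $\log F_2(-\xi)+\xi^3/12$ changes it by
$o(1)$ if $\xi\le n^{1/2}$, and by $O(1)=O(\xi^5n^{-4/3})$ otherwise. Thus (\ref{cramer}) follows from (\ref{main}) and (\ref{exp}).

\section{Proof of auxiliary statements for Theorem \ref{t1}}
\textbf{Proof of Proposition \ref{p1}.}
The first identity follows from (\ref{sys2}), from $\omega^2+\omega^{-2}=4x^2+2$, and from
\[
z-a_k=\frac v{2\omega_k}(1+\omega\omega_k)(1-\omega_k/\omega).
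\]
Thus $\Phi=g(-1/\omega)-g(\omega)$. The operator $\omega\,\partial_\omega=\rho\,\partial_x$ takes the $k$th term of this difference to
\[
\frac1{x\sin\phi_k+\cos\phi_k}+x\sin\phi_k-\cos\phi_k-2(1-\cos\phi_k)(1+x^2)=-(1+x^2)Q_{\phi_k}(x),
\]
which is the second identity. The third follows by differentiation, since $\sin\phi_k=2\omega_k/(1+\omega_k^2)$,
$1-\cos\phi_k=\omega_k\sin\phi_k$ and $\omega'=2\omega^2/(1+\omega^2)$.

As $z\to-\infty$ we get $g=-\mu/z+O(z^{-2})$, where
\[
\mu=\frac v2\sum_k\Big(\omega_k-\frac{\sin\phi_k}2\Big)=\frac12\sum_k(r_k+a_k-u)+\frac{uv^2}4 .
\]
By (\ref{sys2}) the last expression is stationary in $u$ and $v$. Hence
$\partial_s\mu=-\frac12\sum_k(1-\cos\phi_k)=-v^2/4$. Since $\mu$ vanishes at the edge, $\mu=-\partial_sI$.

Finally, vary $s$ and put $\chi=d(s+u+iv)$. Then $d\phi_k=v^{-1}\sin\phi_k\,\Im(e^{-i\phi_k}\chi)$. The differentials of
the two equations (\ref{sys2}) are the real and imaginary parts of
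\begin{equation}\label{dz}
Q(i)\,\chi=v^2ds,\qquad\text{where}\quad Q(i)=v^2-\sum_k\sin^2\phi_k\,e^{-i\phi_k}.
\end{equation}
Besides,
\begin{equation}\label{dQ}
\partial_\phi Q_\phi(i)=3i\sin^2\phi\,e^{-i\phi},\qquad Q'(i)=\sum_k\sin^3\phi_k\,e^{-2i\phi_k},\qquad \Im Q(i)=\sum_k\sin^3\phi_k .
\end{equation}
Therefore $\partial_sQ(i)=\frac{3v}2\big(Q'(i)/Q(i)-\Im Q(i)/\overline{Q(i)}\big)$, which gives the last formula. $\quad\Box$

\medskip
\textbf{Proof of Lemma \ref{l1}.}
By (ii) and (iii), the function $r(h)=(u_n-h)(1+v_n^2/(u_n-h)^2)^{1/2}$ is analytic in $(u_n,v_n^2)$ in a fixed
neighborhood of $(z_0,0)$. Let $M_k=\int(u_n-h)^{-k}N_n^{(0)}(dh)$. After division of the second equation by $v_n^2/2$,
the system reads
\[
\lambda=u_n+M_1-\tfrac12v_n^2M_3+\tfrac38v_n^4M_5+O(v_n^6),\qquad 1=M_2-\tfrac34v_n^2M_4+O(v_n^4).
\]
Since $m_3\ge c$, the implicit function theorem gives $u_n=z_{0,n}-3m_4v_n^2/(8m_3)+O(v_n^4)$, and then
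\[
\epsilon=\frac{m_3}2v_n^2+\frac{3\beta_n}{64m_3}v_n^4+O(v_n^6).
\]
Inverting this, we get the formula for $v_n^2$. The formula for $Q$ follows from
$\phi_k=v_n/(z_{0,n}-h_k)+O(v_n^3)$ and from $Q_\phi(x)=\phi^3x+O(\phi^4|x|^2)$, valid for $|x|\ge1/2$, $|\phi x|\le1/4$. $\quad\Box$

\medskip
\textbf{Proof of Lemma \ref{l2}.}
Let $\vartheta$ be the argument of $-\rho\,dx$ on $\Sigma_1$, and of $\rho\,dx$ on $\Sigma_3$ and on the left side of $\Sigma_2$.
We have $\arg\rho=\frac12(\arg(x-i)+\arg(x+i))$ with $-300\dg\le\arg(x-i)\le60\dg$. Each of these arguments is monotone on
each straight piece, and we find:
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & $\Sigma_1$, segment & $\Sigma_1$, ray & $\Sigma_2$ & $\Sigma_3$, segment\\ \hline
$\vartheta$ & $[-79\dg,-61\dg]$ & $[-83\dg,-65\dg]$ & $[-60\dg,-45\dg]$ & $[-32\dg,-22\dg]$\\
$\arg x\le$ & $137\dg$ & $144\dg$ & $90\dg$ & $90\dg$
\end{tabular}
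\end{center}
On the ray of $\Sigma_3$ we have $\vartheta=5\dg+\frac12\arg(1+x^2)>0$. For $|x|\le1$ use $\arg(1+x^2)\le\arg x\le45\dg$, and for
$|x|\ge1$ use $\arg(1+x^2)\le2\arg x\le70\dg$. In both cases $\vartheta+\arg x\le75\dg$.

Thus $|\vartheta+\arg Q|\le85\dg$ everywhere. It remains to integrate $d\Phi=-\rho Q\,dx$ and to use $|\rho|\ge|x-i|^{1/2}$. $\quad\Box$

\medskip
\textbf{Proof of Lemma \ref{l3}.}
The function $Q/\kappa$ is bounded, and $|Q(i)|=4\kappa$. Hence $\Phi=\frac43\eta^{3/2}$, where $\eta$ is conformal in a disc of a
fixed radius and $|\eta'|\asymp\kappa^{2/3}$. By Lemma \ref{l2}, each $\Sigma_k$ is mapped into one of the sectors
$|\arg\eta-120\dg m|\le57\dg$. Neighboring lines form angles smaller than $180\dg$, and $\Re\Phi$ changes sign between them,
so the three sectors are different. We may therefore assume that $\Sigma_1,\Sigma_3,\Sigma_2$ correspond to $m=0,1,2$.

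Let $\varpi=e^{2\pi i/3}$. In the definition of $(\psi_1,\psi_2)$ replace $y_-$, $y_0$, $-y_+$ by the columns
$(A,dA/d\eta)^T$ with
\[
A=\Ai(\eta),\qquad A=\varpi\Ai(\varpi\eta),\qquad A=\varpi^{-1}\Ai(\varpi^{-1}\eta)
\]
respectively. These three functions add up to zero, so the matrix $P_A=2\sqrt\pi(\psi_1e^{-\Phi/2},\psi_2e^{\Phi/2})$
has the jumps (\ref{jump}). In each region the Airy functions are evaluated at arguments of at most $177\dg$ in absolute value.
Their asymptotic expansions give
\[
P_A=G\Big(1+\frac K\Phi+O(\Phi^{-2})\Big),\qquad
G=\begin{pmatrix}i\eta^{-1/4}&\eta^{-1/4}\\ i\eta^{1/4}&-\eta^{1/4}\end{pmatrix},\quad
K=\frac1{36}\begin{pmatrix}-1&6i\\6i&1\end{pmatrix}.
\]
Both $G$ and $P_\infty$ have the jump $J$ on $\Sigma_2$ and fourth-root singularities at $i$. Hence $P_\infty G^{-1}$ is analytic and
invertible. Put $P=P_\infty G^{-1}P_A$, so that $\Xi=\Phi^{-1}P_\infty KP_\infty^{-1}$. This matrix is symmetric because $P_\infty$
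is orthogonal, and it has no jump because $K$ anticommutes with $J$. Finally, with $t=x-i$,
\[
\Xi_{22}=\frac{6i-x}{36\rho\Phi},\qquad
\rho\Phi=-\frac{4i}3Q(i)\,t^2\Big(1+\Big(\frac2{5i}+\frac{3Q'(i)}{5Q(i)}\Big)t+O(t^2)\Big),
\]
which yields the residue. $\quad\Box$

\medskip
\textbf{Proof of Lemma \ref{l4}.}
Write $w=\sigma+iq$, and let $q(\sigma)$ be the infimum of those $q>0$ for which $\int|w-h|^{-2}N^{(0)}(dh)\le1$.
By \cite{Bi} (see also \cite[Section 2.2]{CP}), the function $q(\sigma)$ is continuous, and
\[
\Psi(\sigma)=\sigma+\int\frac{(\sigma-h)N^{(0)}(dh)}{(\sigma-h)^2+q(\sigma)^2}
\]
is an increasing homeomorphism of $\R$, inverse to $\Re z(\lambda)$. Moreover, for $\lambda\notin\supp N$ the point $z(\lambda)$ is real,
lies outside $\supp N^{(0)}$, and $q(z(\lambda))=0$. With (ii), this shows that $[z_0,z(b')]$ is free of $\supp N^{(0)}$ and
that $q=0$ on this segment.

We have $\partial_qS=-q(1-\int|w-h|^{-2}N^{(0)}(dh))$. So on a vertical line $S$ increases up to the height $q(\sigma)$ and
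decreases afterwards. Denote its maximum by $\Theta_\lambda(\sigma)$. On the curve $q=\max\{q(\sigma),\tau\}$, $\tau>0$,
the value of $S$ is within $\tau^2/2$ of $\Theta_\lambda$. Its derivative along the curve with respect to $\sigma$ is $\partial_\sigma S$, which
tends boundedly to $\Psi(\sigma)-\lambda$ as $\tau\to0$. Hence $\Theta_\lambda$ is strictly convex, with the minimum at $\Re z(\lambda)$.

Near $z_0$ we have $S(w,\lambda_0)-S(z_0,\lambda_0)=\Re(w-z_0)^3/(3\gamma^2)+O(|w-z_0|^4)$. This is positive at $w_1$ and on $L_3$. It is
negative at $w_2$, and hence on $L_2$. Let $L_1$ go vertically from $w_1$ to the above curve, follow the curve far to the left, and
then descend to $\R$. Construct $L_5$ in the same way, going from $z(b')$ to the right. For small $\tau$, the inequalities for
$S(w,\lambda_0)$ follow from the convexity of $\Theta_{\lambda_0}$.

Next, $S(w,b)\le\Theta_b(z(b))$ on $L_4$, while $S(w,b)\ge\Theta_b(z(b'))-\tau^2/2$ on $L_5$. On $L_0\cup L_1$ we have
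$S(w,b)\ge\Theta_b(z_0)-O(\varepsilon)$, because $S(w,b)=S(w,\lambda_0)-(b-\lambda_0)\Re w$. So it suffices to take $c_b$ slightly larger
than $\Theta_b(z(b))$. All the inequalities are strict, so they survive the approximation of $L_1$ and $L_5$ by polygonal lines. $\quad\Box$

\section{Proof of Theorem \ref{t2}}
Now $B=\infty$, all sources are left ones, and $0<\phi_j<\pi$. We use the original, unmodified lines $\Sigma_k$. Let $z_*>\max a_j$
solve $\sum(z_*-a_j)^{-2}=1$. Then
\[
s_*:=\sqrt n(\lambda_{0,n}-\lambda)=z_*+\sum_j\frac1{z_*-a_j}=\min_{z>\max a_j}\Big(z+\sum_j\frac1{z-a_j}\Big).
\]

\textbf{Solvability of (\ref{sys}).}
The second equation can be written as $\sum_j2/(r_j(r_j+u-a_j))=1$. Its left side decreases strictly to zero as $v$ grows. As $v\to0$ it
tends to $\sum(u-a_j)^{-2}$ if $u>\max a_j$, and to $\infty$ otherwise. Hence there is a unique solution $v_n>0$ for each
$u_n<z_{0,n}$, and none for $u_n\ge z_{0,n}$. Along this curve the first equation defines $\lambda$, which runs from $-\infty$ to
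$\lambda_{0,n}$. It is strictly monotone by (\ref{dz}), because $\Re Q_\phi(i)=(1-\cos\phi)^2(2+\cos\phi)>0$.

The Jacobian of (\ref{sys2}) with respect to $(u,v)$ is a non-zero multiple of $|Q(i)|^2$. Conversely, the angles determine $v$, $u$ and
$a_j=u+vx_j$. Thus $\phi\in(0,\pi)^n$ are smooth coordinates on the set $\{a:s_*>0\}$.

\medskip
\textbf{Uniform bounds on $Q$.}
Let $\mathcal M=\{x:|\Im x|<(1+|\Re x|)/100\}$. We have
\[
Q_{\phi_k}=2(1-\cos\phi_k)\frac{x-\omega_k/2}{x-x_k},\qquad x_k=\frac{\omega_k}2-\frac1{2\omega_k}.
\]
Let $x$ lie in the upper half-plane outside $\mathcal M$. Then $|x-t|\asymp|x|+|t|$ for real $t$. Hence $|Q_{\phi_k}|\ge c\phi_k^3$,
and on bounded sets also $|Q_{\phi_k}|\le C\phi_k^3$. Since either $\omega_k\le1$ or $x_k\ge0$, we have $0<\arg Q_{\phi_k}\le\pi-c$.
Summing over $k$, we get
\begin{equation}\label{Qb}
\kappa\asymp\sum_k\phi_k^3,\qquad |Q|\ge c\kappa\ \text{ outside }\mathcal M,\qquad |Q|\le C\kappa\ \text{ for }|x-i|\le1/4 .
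\end{equation}
Moreover,
\[
(x-\omega_k/2)(\bar x-x_k)=|x-\omega_k/2|^2-\tfrac14+x/(2\omega_k),
\]
so that $0\le\arg Q\le\arg x$ whenever $\Im x\ge1/2$. Therefore Lemmas \ref{l2} and \ref{l3} apply on the whole of the lines $\Sigma_k$,
with absolute constants.

\medskip
\textbf{Exact identities.}
From now on $y_0,y_\pm$ are columns of height two. Their second entries are the functions of Section 2. Their first entries are given by the
same formulas without the term $1$, with a polynomial $p$ of degree $n$ chosen so that $y_0e^{-\theta}\to1$ at infinity and
$y_+(a_j)=0$ for all $j$. Then $\hat y=e^{-\theta}y_+$ is entire, and Liouville's theorem gives
\[
\det(y_+,y_-)=\det(y_0,y_\pm)=e^\theta .
\]
Formula (\ref{Y}) now defines a $2\times2$ matrix with $\det Y=e^\ell$, analytic in each of the three regions. In $\Omega_0$ put
\[
X=(Y^{-1}Y')_{11},\qquad Z=-\det(Y^{-1}Y').
\]

By (\ref{det}), $\partial_{a_j}\log\det\mathsf M$ is the logarithmic $z$-derivative at $a_j$ of the function
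$\int_{-\infty}^0\tilde p(t)e^{tz-t^2/2}dt$, $\deg\tilde p<n$, which vanishes at all $a_k$ with $k\ne j$. This function is unique up to a factor, and
it equals $\det(y_0(a_j),y_+(z))/(z-a_j)$. Indeed, the latter is entire and tends to zero in the right half-plane. If we subtract from it
$\det(y_0(a_j),y_0(z))/(z-a_j)$, which is $e^{z^2/2}$ times a polynomial of degree less than $n$, we get a function tending to zero in the left
half-plane. By Liouville's theorem these properties characterize the integrals in question.

Substituting $y_+=e^\theta\hat y$ and using $y_0(a_j)=-y_-(a_j)$, we get
\begin{equation}\label{daF}
v\,\partial_{a_j}\log F=\det(\hat y',y_-)\big|_{x_j}=X(x_j)-g'(x_j).
\end{equation}
Next, by (\ref{Y}),
\[
e^{-\theta}\det(y_+',y_-')=(\theta'-g')g'-\Phi'X-Z .
\]
The left side equals $e^{-\theta}\det(y_0',y_\pm')$, so it is rational and vanishes at infinity. The same is true of
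$(\theta'-g')g'=(\theta'^2-\Phi'^2)/4$. Comparing the residues at the points $x_j$, we obtain the loop equations
\begin{equation}\label{loop}
(\theta'-g')g'=\sum_j\frac{g'(x_j)}{x-x_j},\qquad\quad -\rho QX+Z=\sum_j\frac{X(x_j)}{x-x_j}.
\end{equation}

We also need to pass from the coordinates $a$ to the coordinates $\phi$. Suppose that a function $U$ satisfies, as $x\to-\infty$,
\[
\rho U=\frac{p_0}x+\frac{p_1}{x^2}+O(x^{-3}),\qquad\sum_j\frac{U(x_j)}{x-x_j}=-\rho QU+O(x^{-3}).
\]
Since $Q=v^2+uv/x+O(x^{-2})$, it follows that $\sum U(x_j)=-p_0v^2$ and $\sum x_jU(x_j)=-p_1v^2-p_0uv$. Now
\[
da_j=du+x_j\,dv+\frac{v\,d\phi_j}{\sin^2\phi_j},\qquad d(uv)=-\sum_j\cos\phi_j\,d\phi_j,\qquad v\,dv=\sum_j\sin\phi_j\,d\phi_j ,
\]
and therefore
\begin{equation}\label{tr}
\frac1v\sum_jU(x_j)\,da_j=\sum_j\sin\phi_j\big[(1+x_j^2)\rho(x_j)U(x_j)-p_0x_j-p_1\big]d\phi_j .
\end{equation}

\medskip
\textbf{Proof of (3).}
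The function $U=g'$ satisfies these assumptions, by (\ref{loop}). Write $\omega=\tan(\phi/2)$. The coefficient of $d\phi_j$ in (\ref{tr}) is then
the value at $\phi_j$ of $\partial_\phi g+p_0\cos\phi-p_1\sin\phi$, and this function is $O(\phi^2)$ as $\phi\to0$.
On the other hand, $\sum_k\Lambda(\omega,\omega_k)$ is $O(\phi^3)$ and differs from $g$ by a linear combination of $\sin\phi$ and
$1-\cos\phi$. So its $\phi$-derivative is the same function.

Hence $\tilde I=\frac12\sum\Lambda(\omega_j,\omega_k)$ satisfies $v\,\partial_{a_j}\tilde I=g'(x_j)$. Summing over $j$ gives
$\partial_s\tilde I=p_0v$, which equals $\partial_sI$ by (\ref{g2}). Both $I$ and $\tilde I$ vanish at the edge, so $\tilde I=I$. Using (\ref{sys2}), we
record this as
\begin{gather}
v\,\partial_{a_j}I=g'(x_j),\label{daI}\\
I=\frac12\sum_{j,k}\log(1+\omega_j\omega_k)+\sum_j\Big(\frac{uv}2\omega_j+\frac{v^2}8\omega_j^2\Big)+\frac{u^2v^2}8-\frac{v^4}{64}.\label{Iex}
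\end{gather}

\medskip
\textbf{Proof of (2) for large $\kappa$.}
Let $R=\mathrm{diag}(e^{-\ell},1)YP^{-1}$ in the discs, and define $R$ in the same way with $P_\infty$ outside them. The function $y_0$
decays like a Gaussian in the directions between $60\dg$ and $90\dg$, and so does $e^{-\theta}$ in the unbounded parts of $\Omega_0$. Together with (\ref{g1}), this
shows that $R\to1$ in all directions. As in Section 2, for large $\kappa$ we have
\[
R=1+\int\frac{\Upsilon(t)\,dt}{t-x},\qquad \int|\Upsilon(t)|\,|t|^k|dt|\le\frac{C_k}\kappa,\qquad\int|\tr J\Upsilon(t)|\,|dt|\le\frac C{\kappa^2},
\]
where the integrals are over the jump contour. The last bound holds because $\Xi$ is symmetric, so that $\tr J\Xi=0$.

A point $x\in\overline{\mathcal M}$ is at distance at least $c(1+|x|)$ from the contour, and there
\[
Y^{-1}Y'=P_\infty^{-1}\Big(R^{-1}R'+\frac J{2(1+x^2)}\Big)P_\infty .
\]
Hence in $\overline{\mathcal M}$
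\begin{equation}\label{Z}
X=O(|x|^{-2}),\qquad Z=\frac12\tr(Y^{-1}Y')^2=-\frac1{4(1+x^2)^2}+O\Big(\frac1{\kappa^2(1+|x|)^4}\Big).
\end{equation}
Divide the second equation of (\ref{loop}) by $Q$. The right side becomes analytic outside $\mathcal M$ and vanishes at infinity, while $\rho X$ is
analytic in $\mathcal M$. By Cauchy's formula,
\[
\rho(x)X(x)=\frac1{2\pi i}\int_{\partial\mathcal M}\frac{Z(t)\,dt}{Q(t)(t-x)},\qquad x\in\R .
\]
So (\ref{tr}) applies to $U=X$. Using (\ref{daF}), (\ref{daI}) and the identity $\frac{1+x^2}{t-x}+x+t=\frac{1+t^2}{t-x}$, we arrive at
\[
\partial_{\phi_j}(\log F+I)=\frac{\sin\phi_j}{2\pi i}\int_{\partial\mathcal M}\frac{(1+t^2)Z(t)\,dt}{Q(t)(t-x_j)} .
\]
The contribution of the main term of (\ref{Z}) is computed by residues at $\pm i$. It equals
\[
\frac{\sin^2\phi_j}4\,\Re\frac{e^{-i\phi_j}}{iQ(i)}=-\frac1{12}\partial_{\phi_j}\log\kappa ,
\]
where we used (\ref{dQ}). For the remainder we use (\ref{Qb}) and $|t-x_j|\ge c/\sin\phi_j$. Thus
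\[
|\partial_{\phi_j}D|\le C\phi_j^2\kappa^{-3},\qquad D:=\log F+I+\tfrac1{12}\log\kappa .
\]
Integrate along the segment from $\phi$ to $(\pi,\dots,\pi)$. All the angles increase along it, and $\kappa\asymp\sum\phi_j^3$. Hence
$\kappa$ stays large, and $D$ changes by at most $C\kappa^{-2}$.

At the end of the segment $a_j\to+\infty$, $u\to0$, $v^2\to4n$ and $\kappa\to n$. We have
\begin{equation}\label{int}
F=(2\pi)^{-n/2}\pi^{-n(n-1)/2}e^{-\sum a_j^2/2}\int_{T>0}e^{-\tr AT-\tr T^2/2}\,dT,\qquad A=\mathrm{diag}(a_j),
\end{equation}
where $T$ runs over positive definite matrices. In the limit the term $\tr T^2$ can be dropped, and the matrix gamma integral gives
\[
F\sim(2\pi)^{-n/2}e^{-\sum a_j^2/2}\prod_ja_j^{-n}\prod_{k=0}^{n-1}k!\,.
\]
Since $u+v\omega_j/2=a_j+v/(2\omega_j)$, formula (\ref{Iex}) gives
\[
I=\sum_j\Big(\frac{a_j^2}2+n\log a_j\Big)-\frac{n^2}2\log n+\frac34n^2+o(1).
\]
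By the asymptotic expansion of the Barnes function $\prod_{k<n}k!$, the limit of $D$ equals
\[
\zeta'(-1)-\frac1{240n^2}+O(n^{-4}).
\]
As $\kappa\le Cn$, this proves (2) for $\kappa\ge L$, with an absolute constant $L$. The same limit is reached as $\lambda\to-\infty$, which
shows that the exponent 2 is optimal.

\medskip
For the remaining assertions we need a bound at the edge itself.

\begin{lemma}\label{l5}
For all $n$ and $a$, the matrix $A+W_n$ has no eigenvalues above $s_*$ with probability at least $9/10$.
\end{lemma}
\textbf{Proof.} Take $t>s_*$ and put $\theta_t=\theta-tz$. By the contour integral formula for the correlation kernel
\cite{BH,Jo}, \cite[Proposition 1]{Sh}, the mean number of eigenvalues above $t$ is
\[
\mathcal N=\frac1{(2\pi i)^2}\int dz\oint dw\,\frac{e^{\theta_t(z)-\theta_t(w)}}{(z-w)^2}.
\]
Here $w$ goes around the $a_j$, and $z$ goes up a vertical line to the right of the loop. The function $\theta_t$ has two critical points
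$z_-<z_*<z_+$ to the right of the $a_j$, and $\theta_t(z_+)<\theta_t(z_-)$. The expression
\[
\frac{\Im\theta_t(\sigma+iq)}q=\sigma-t+\sum_j\int_{-\infty}^{a_j}\frac{dy}{(\sigma-y)^2+q^2}
\]
has a negative $q$-derivative. Hence the zero set of $\Im\theta_t$ in the upper half-plane consists of two smooth graphs without critical points, one over
$(-\infty,z_-)$ and one over $(z_+,t)$. Parametrize them by $\theta_t(w)=\theta_t(z_-)+\tau'$ and $\theta_t(z)=\theta_t(z_+)-\tau$, with
$\tau,\tau'>0$. We move the contours to these graphs and their mirror images. Integrating by parts in both variables, we get
\[
\mathcal N=\frac{e^{\theta_t(z_+)-\theta_t(z_-)}}{4\pi^2}\int_0^\infty\!\!\int_0^\infty e^{-\tau-\tau'}
\log\Big(1+\frac{4\,\Im z\,\Im w}{|z-w|^2}\Big)d\tau\,d\tau' .
\]
With $d_j=(z-z_*)/(z_*-a_j)$ we have
\[
\theta_{s_*}(z)-\theta_{s_*}(z_*)=\sum_jd_j^3\int_0^1\frac{y^2\,dy}{1+yd_j}.
\]
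In the sector $\pi/2\le\arg(z-z_*)\le2\pi/3$ every term has argument in $(\pi,2\pi)$. So $\Im\theta_t<0$ in this sector, and the sector
separates the two graphs. Hence $4\,\Im z\,\Im w/|z-w|^2\le\sin^{-2}(\pi/12)<15$, and $\mathcal N\le\log16/(4\pi^2)<1/10$. It remains to let $t\to s_*$. $\quad\Box$

\medskip
\textbf{Proof of (1).}
Consider the operators
\[
\mathcal D_j=\partial_{a_j}^2+a_j\partial_{a_j}+\sum_{k\ne j}\frac{\partial_{a_j}-\partial_{a_k}}{a_j-a_k}.
\]
We claim that
\begin{equation}\label{pde}
\mathcal D_jF=0,\qquad\mathcal D_jI=(\partial_{a_j}I)^2+V_j,\qquad V_j=\frac{\sin^4\phi_j}{4v^2}.
\end{equation}
To get the first equation, multiply the $j$th row and the $j$th column of $T$ in (\ref{int}) by $e^t$. The Jacobian is $e^{2nt}$, so the mean of
$(T^2)_{jj}+a_jT_{jj}$ equals $n$. Insertion of $(T^2)_{jj}$ amounts to applying $\sum_k\partial_{A_{jk}}\partial_{A_{kj}}$ to the integral. By second order
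perturbation theory, this operator acts on functions of the eigenvalues as $\mathcal D_j-a_j\partial_{a_j}$. Conjugation by $e^{\sum a_k^2/2}$ now
gives $\mathcal D_jF=0$.

Next, the first equation of (\ref{loop}) at $z=a_j$, together with (\ref{daI}), shows that
\[
\mathcal D_jI-(\partial_{a_j}I)^2=\partial_{a_j}\partial_zg\big|_{z=a_j},
\]
where $\partial_{a_j}$ on the right is taken at fixed $z$. Let $\hat r(z)=v\rho$. By (\ref{g1}), the function
\[
\hat r\,\partial_{a_j}\partial_z\Phi=\hat r\,\big((z-a_j)^{-2}-2\partial_{a_j}\partial_zg\big)
\]
is rational in $z$, vanishes at infinity, and has no poles other than $a_j$. Thus it is the principal part of $\hat r/(z-a_j)^2$ at $a_j$. It follows that
$\partial_{a_j}\partial_zg|_{z=a_j}=\partial_z^2\hat r/(4\hat r)|_{z=a_j}=V_j$, and (\ref{pde}) is proved.

For a smooth symmetric function $U$, the term of $\mathcal D_jU$ with $a_k=a_j$ equals $\frac12(\partial_{a_j}-\partial_{a_k})^2U$. Hence
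$\mathcal D_jU\le0$ at any local maximum of $U$.

We regard $F$, $I$ and $\kappa$ as functions on $[0,\pi]^n\setminus\{0\}$. If some of the angles tend to zero, the corresponding $a_j$ tend to
$-\infty$, and the three functions tend to their counterparts with these sources deleted. If an angle tends to $\pi$, then $a_j\to+\infty$,
so that $F\to0$, and $I\to\infty$ by (\ref{Iex}). If $\phi\to0$, then $I\to0$ and
\[
0<s_*\le u+\sum_j\frac1{u-a_j}=\frac1v\sum_j(\tan\phi_j-\sin\phi_j)\to0 .
\]
In this case $\liminf F\ge9/10$. This follows from Lemma \ref{l5}, since a shift by $s_*$ changes the law of $W_n$ by $O(\sqrt n\,s_*)$ in total variation.

Take $U=F-e^{-I}$. If $\sup U>0$, then by the above the supremum is attained at a point which, after the deletion of zero angles, is an interior
maximum in some dimension $n'\le n$. This is impossible, because $\mathcal D_jU=V_je^{-I}>0$. Thus $F\le e^{-I}$.

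For the lower bound let $\kappa\le L$, and let $\omega_j$ be the largest of the $\omega_k$. Put $\Pi=\sum_k\omega_k^3$. By (\ref{daI}) and (\ref{g1}),
\[
\frac{V_j}{(\partial_{a_j}I)^2}=\bigg(\sum_k\frac{(1+\omega_j^2)^2\,\omega_k^3}{(1+\omega_k^2)(1+\omega_j\omega_k)}\bigg)^{-2}\le\Pi^{-2}.
\]
The definition of $\Lambda$ gives $\Lambda\le\min\{\frac43t^3,2t^2\}$, and so $I\le\frac23\Pi^2$. By (\ref{Qb}), only a bounded number of the $\omega_k$
exceed 1, and the sum of the cubes of the others is bounded. We use $\Lambda\le2t^2$ for the pairs in which both $\omega$'s exceed 1, and
$\Lambda\le\frac43t^3$ for the other pairs. This gives $I\le C(\Pi+\Pi^{4/3})$. Consequently, with a large $C$,
\[
\frac{V_j}{(\partial_{a_j}I)^2}<k(I),\qquad k(t)=\min\Big\{\frac3{4t},\,Ct^{-3/2}\Big\}.
\]
Define
\[
\Gamma(t)=\int_t^\infty\exp\Big\{-\tau+\int_\tau^\infty k(y)\,dy\Big\}d\tau .
\]
Then $e^{-t}\le\Gamma(t)\le Ce^{-t}$ for $t\ge0$. Also $\dot\Gamma<0$ and $\ddot\Gamma=-(1+k)\dot\Gamma$, where the dot denotes $d/dt$. By (\ref{pde}),
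\[
\mathcal D_j\Gamma(I)=\dot\Gamma(I)\big(V_j-k(I)(\partial_{a_j}I)^2\big)>0 .
\]
Take $U=c\,\Gamma(I)-F$ with a small absolute constant $c$. Then $U\le0$ on the set $\kappa=L$, by the part of (2) already proved, and
$\limsup U\le0$ as $\phi\to0$. Since $\mathcal D_jU>0$ for the index $j$ of the largest angle, the same argument as before shows that $U\le0$
wherever $\kappa\le L$.

We have shown that $ce^{-I}\le F\le e^{-I}$ for $\kappa\le L$. This gives both (1) and (2) in that range, and for $\kappa\ge L$ the remaining bounds in
(1) follow from (2). The proof of Theorem \ref{t2} is complete.

\end{document}
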